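\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hl}{\mathcal H_{\rm loc}}

\begin{document}
\title{All local drives that preserve Anderson localization\\ in photonic quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aperiodic driving normally destroys Anderson localization, yet a few drives built on chiral symmetry leave it intact for every temporal profile. Here all such drives are determined for the one-dimensional quantum walk with random real coins. For almost every sample, a unitary drive of finite range preserves localization if and only if it is a polynomial in three explicit symmetry operators. Under any other drive, even one tailored to the sample, random switching makes the walker spread without bound. Tight-binding chains are classified in the same way, and with on-site disorder only polynomials in the Hamiltonian survive. For a randomly switched phase gradient, diffusive growth of all time-averaged moments is proved whenever the gradient is not a multiple of $\pi$.
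\end{abstract}

Static disorder traps waves \cite{And}, an effect that has been imaged with light in lattices and in discrete-time quantum walks (QWs) \cite{Schw,Schr,Cres}. The trapping is fragile when the medium changes in time. It withstands weak, fast periodic modulation \cite{DH}, but noise that is independent from site to site produces diffusion \cite{Ahl,Sch}. Zhao, Mintert, Knolle and Moessner \cite{Zhao} found an exception, which they called localization without eigenstates. A chain with random hopping stays localized under a staggered potential of arbitrary time dependence, because chiral symmetry pairs the eigenstates and the drive acts within each pair. Their simulations show that on-site disorder destroys the effect. Longhi \cite{Lon} carried the idea to a QW with random coins and a switched phase gradient $\varphi$. He showed that localization persists at $\varphi=\pi$, and observed diffusion numerically for $\varphi$ away from $0$ and $\pi$. Both works give sufficient conditions. To our knowledge it has remained open which other drives share the property, and whether a symmetry is needed at all. The diffusion theorems of \cite{Ahl,Sch} do not decide this, since a single driving signal is perfectly correlated in space.

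In this Letter we prove the converse and find every finite-range drive that preserves localization, in the chains (Theorem 1) and in the QW (Theorem 2). The disorder law can be any nontrivial one on a compact parameter range, and the drive may depend on the sample in any way. We also prove the diffusion observed in \cite{Lon}, for all $\varphi\notin\pi\mathbb Z$ (Theorem 3). The main new idea is that a local drive can confine the motion to finitely many eigenstates only if the states it couples have comparable amplitudes along the whole lattice. In a random medium this forces their energies to be related by symmetry.

An operator has \emph{finite range} if it is bounded and its matrix elements vanish beyond some distance. An evolution is \emph{localized} if, for every initial state, the probability outside $[-R,R]$ tends to zero as $R\to\infty$, uniformly in time. A drive is \emph{localizing} if this holds for all profiles $f(t)$. The criterion of \cite{Lon}, a bounded second moment $\sigma^2(t)$, implies ours, so our negative results apply to it too. We use the weaker notion because chiral models have a critical energy, where the localization length diverges \cite{OK} and disorder-averaged moments can grow logarithmically \cite{MS}.

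The mechanism is simplest in continuous time. Consider
\begin{equation}
H(t)=H_0+f(t)P,\qquad
H_0=\sum_n J_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+\sum_n\epsilon_n|n\rangle\langle n| ,
\end{equation}
with $f$ real and bounded. The sequences $(J_n)$ and $(\epsilon_n)$ are i.i.d., bounded and mutually independent, and $J_n$ is bounded below by a positive constant. We distinguish \emph{hopping disorder} ($\epsilon_n=0$, $J_n$ not constant) from \emph{on-site disorder} ($\epsilon_n$ not constant, $J_n$ random or not). Let $L=(-1)^n$.

\begin{theorem}
For almost every sample, a Hermitian $P$ of finite range is localizing if and only if $H_0$ has pure point spectrum and, for some polynomials $p,q$,
\[
P=p(H_0)+q(H_0)L\quad\text{(hopping disorder)},\qquad P=p(H_0)\quad\text{(on-site disorder)}.
\]
\end{theorem}

The spectral condition concerns only the undriven chain; for the Anderson model it holds almost surely \cite{CKM}. The proof uses three lemmas, which will also serve for the QW.

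Write $h=H_0$ and call $\omega_n=(J_n,\epsilon_n)$ a letter. If $h\psi=E\psi$, the vector $\vec\psi(n)=(\psi(n),J_{n-1}\psi(n-1))^T$ obeys $\vec\psi(n+1)=T_{\omega_n}(E)\vec\psi(n)$, where
\begin{equation}\label{T}
T_\omega(E)=M_\omega\begin{pmatrix}E&-1\\1&0\end{pmatrix}\in SL(2,\mathbb R),\qquad
M_\omega=\begin{pmatrix}1/J&-\epsilon/J\\0&J\end{pmatrix}.
\end{equation}
Eigenvalues of $h$ are simple, by constancy of the Wronskian. Fix two letters $\alpha\ne\beta$ in the support of the law. Take $J_\beta<J_\alpha$ for hopping disorder and $J_\alpha=J_\beta=J$ for on-site disorder. The traces $D_k(E)=\tr[(M_\beta M_\alpha^{-1})^kT_\alpha(E)]$ are then, respectively,
\begin{align}
D_k(E)&=b_kE,\qquad 0<b_k\to\infty, \label{Dh}\\
D_k(E)&=[E-\epsilon_\alpha-k(\epsilon_\beta-\epsilon_\alpha)]/J, \label{Dp}
\end{align}
with $b_k=J_\alpha^{k-1}/J_\beta^k$. Note that $D_0=\tr T_\alpha$ and $D_1=\tr T_\beta$. Call a sample \emph{typical} if:
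\begin{itemize}
\item every finite word in $\alpha,\beta$ is approximated arbitrarily well by blocks of consecutive letters;
\item none of the finitely many energies with $E\in\{0,\pm2\}$, $|D_0(E)|=2$ or $|D_1(E)|=2$ is an eigenvalue.
\end{itemize}
Almost every sample is typical. The first property follows from independence. The second holds because a fixed energy is almost surely not an eigenvalue of an ergodic Jacobi matrix \cite{Pas}.

\begin{lemma}
In a typical sample, let $\psi,\psi'$ be eigenvectors of $h$ with energies $E,E'$. Suppose each is the image of the other under an operator of finite range. Then $E'=\pm E$ in case \eqref{Dh}, and $E'=E$ in case \eqref{Dp}.
\end{lemma}

\begin{proof}
The transfer matrices and their inverses are uniformly bounded. Hence $\|\vec\psi(n)\|$ controls $\psi$ within any fixed distance of $n$, and likewise for $\psi'$. The hypothesis therefore gives
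\[
C^{-1}\le\|\vec\psi\,'(n)\|/\|\vec\psi(n)\|\le C\qquad\text{for all }n .
\]
Let $w$ be a word in $\alpha,\beta$, with transfer matrices $T$ at $E$ and $T'$ at $E'$. Choose blocks that approximate $w^{2N}$ better and better, with $N\to\infty$. Normalize $\vec\psi,\vec\psi\,'$ at their midpoints and pass to a convergent subsequence. This gives unit vectors $u,u'$ with
\[
C^{-2}\le\|T'^ku'\|/\|T^ku\|\le C^2\qquad\text{for all }k\in\mathbb Z .
\]
For a $2\times2$ matrix of determinant one, $\max(\|T^ku\|,\|T^{-k}u\|)^{1/k}$ tends to the spectral radius. So $T$ and $T'$ have the same spectral radius, which means:
\begin{equation}\label{rad}
\text{if either of }|\tr T|,\ |\tr T'|\text{ exceeds 2, then }|\tr T|=|\tr T'| .
\end{equation}

Suppose $|D_0(E)|<2$. Then $|D_0(E')|<2$, by \eqref{rad} and typicality. Both $T_\alpha(E)$ and $T_\alpha(E')$ are conjugate to rotations, so their $N$th powers tend to the identity along a common sequence $N\to\infty$. Along it, $(T_\beta T_\alpha^{N-1})^kT_\alpha\to(M_\beta M_\alpha^{-1})^kT_\alpha$ at both energies. Since $|D_k(E)|\to\infty$, \eqref{rad} gives $|D_k(E)|=|D_k(E')|$ for all large $k$. The claim follows in both cases.

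If $|D_0(E)|>2$, then $|D_0(E)|=|D_0(E')|$, which settles case \eqref{Dh}. In case \eqref{Dp} the two letters play symmetric roles, so we may also assume $|D_1(E)|>2$. Then $|E-\epsilon|=|E'-\epsilon|$ for two distinct values of $\epsilon$, and $E=E'$.
\end{proof}

Comparing growth rates along periodic words is borrowed from length-spectrum rigidity in geometry. The next lemma is a discrete-time version of Pillet's RAGE theorem for Markovian potentials \cite{Pil}. For unitaries $\Theta_0,\Theta_1$, let $\Hl$ be the closed span of their common finite-dimensional invariant subspaces. Put $U(t)=\Theta_{f(t)}\cdots\Theta_{f(1)}$, where the $f(t)\in\{0,1\}$ are fair coin tosses. We write $\mathbb E$ for the average over $f$.

\begin{lemma}
For almost every $f$, every $\psi\perp\Hl$ and every projection $\Pi$ onto finitely many sites, $\tau^{-1}\sum_{t<\tau}\|\Pi U(t)\psi\|^2\to0$ as $\tau\to\infty$.
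\end{lemma}

\begin{proof}
Restrict to the invariant space $\Hl^\perp$, and let $Z$ be the compression of $\Pi$ to it. The map $\Phi(X)=\frac12\sum_j\Theta_j^\dagger X\Theta_j$ is a contraction on Hilbert--Schmidt operators. By strict convexity, a fixed point $X$ commutes with both $\Theta_j$. An eigenspace of $X^\dagger X$ with positive eigenvalue would be finite-dimensional and invariant, so $X=0$. By the mean ergodic theorem, the Ces\`aro means of $\Phi^k(Z)$ tend to zero. Thus $S_\tau=\|\sum_{t<\tau}U(t)^\dagger ZU(t)\|_{\rm HS}$ satisfies
\[
\mathbb E S_\tau^2=\sum_{t,t'<\tau}\tr\big[Z\,\Phi^{|t-t'|}(Z)\big]=o(\tau^2).
\]
Split time into blocks of length $\tau_0$. The triangle inequality and the strong law of large numbers give $\limsup S_\tau/\tau\le\mathbb E S_{\tau_0}/\tau_0$ almost surely. Letting $\tau_0\to\infty$ gives $S_\tau/\tau\to0$. The average in the lemma is at most $\|\psi\|^2S_\tau/\tau$, and there are countably many $\Pi$.
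\end{proof}

The last lemma is the classical leading-coefficient argument for commuting operators \cite{BC}.

\begin{lemma}
Let $h$ be a bounded real Jacobi matrix with pure point spectrum and nonzero off-diagonal entries. A finite-range $R$ that commutes with $h$ is a polynomial in $h$.
\end{lemma}

\begin{proof}
$R$ is diagonal in the real eigenbasis of $h$, so $R^T=R$. If its range is $\ell$, the entry $(n,n+\ell+1)$ of $hR=Rh$ reads $h_{n,n+1}R_{n+1,n+\ell+1}=R_{n,n+\ell}h_{n+\ell,n+\ell+1}$. This fixes the top diagonal of $R$ up to a constant factor. Subtracting a multiple of $h^\ell$ removes it, and by symmetry removes the bottom diagonal too. Now iterate.
\end{proof}

We also use two elementary facts. First, if $R$ commutes with $h^2$, then in
\begin{equation}\label{split}
2hR=\{h,R\}+[h,R]
\end{equation}
the first term commutes with $h$ and the second anticommutes with it. Second, multiply a nonzero finite-range matrix by a tridiagonal one whose off-diagonal entries never vanish. The outermost nonzero diagonals then move outward by one on each side. We call this \emph{widening}.

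\begin{proof}[Proof of Theorem 1]
Let $P$ be localizing. Take $f\in\{0,1\}$ constant on intervals of length $\Delta<\pi/(\|H_0\|+\|P\|)$, so that $\Theta_j=e^{-i\Delta(H_0+jP)}$. By Lemma 2, $\Hl$ is the whole space. Because $\Delta$ is small, a finite-dimensional subspace $\mathcal V$ invariant under both $\Theta_j$ is invariant under $H_0$ and $P$. In particular $H_0$ has pure point spectrum.

Let $\psi,\psi'\in\mathcal V$ be eigenvectors of $H_0$ with $\langle\psi'|P|\psi\rangle\ne0$. The vector $P\psi$ is a finite combination of eigenvectors with distinct energies. By interpolation, $\psi'=p_1(H_0)P\psi$ for some polynomial $p_1$. Likewise $\psi=p_2(H_0)P\psi'$. By Lemma 1, $P$ commutes with $H_0$ for on-site disorder, and Lemma 3 concludes. For hopping disorder, Lemma 1 shows that $P$ commutes with $H_0^2$. Since $L$ anticommutes with $H_0$, \eqref{split} and Lemma 3 give $H_0P=p(H_0)+q(H_0)L$. Subtracting from $P$ an operator of the stated form leaves $P_0$ with $H_0P_0=p(0)+q(0)L$. The right side is diagonal, so $P_0=0$ by widening.

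Conversely, the listed drives preserve the eigenspaces of $H_0^2$. Every state is then approximated by one that stays in a fixed finite-dimensional space, which implies localization.
\end{proof}

We now turn to the QW of \cite{Lon}, with basis $|n,H\rangle,|n,V\rangle$. The undriven step is $W=S\mathcal C$. The shift $S$ moves $H$ one site to the left and $V$ one site to the right. In the basis $(H,V)$ the coin at site $n$ is
\[
\mathcal C_n=\begin{pmatrix}c_n&s_n\\-s_n&c_n\end{pmatrix},\qquad c_n=\cos\theta_n,\quad s_n=\sin\theta_n .
\]
A unitary drive $P$ gives the step $\Theta(t)=P^{f(t)}W$, with $f(t)\in\{0,1\}$. The drive of \cite{Lon} is $P_\varphi=e^{in\varphi\sigma_z}$, and $P_\pi=L$. With $\sigma_x$ the exchange of $H$ and $V$, define
\begin{equation}
F=S\sigma_x,\qquad \Gamma=\sigma_x\mathcal C,\qquad K=(W+W^{-1})^2 .
\end{equation}
Then $F^2=\Gamma^2=1$ and $W=F\Gamma$. Each of $F,\Gamma$ conjugates $W$ into $W^{-1}$, which is the usual chiral symmetry of a QW \cite{Kit}.

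\begin{theorem}
Let the $\theta_n$ be i.i.d., not constant, and confined to a compact subset of $(-\pi/2,\pi/2)$. For almost every sample and every unitary $P$ of finite range, the following are equivalent:
\begin{center}
{\rm(a)} $P$ is localizing;\qquad {\rm(b)} $[P,K]=0$;\qquad {\rm(c)} $P$ is a polynomial in $F$, $\Gamma$ and $L$.
\end{center}
If they fail, then for almost every fair-coin sequence $f$ the time average $\tau^{-1}\sum_{t<\tau}\sigma^2(t)$ diverges, from every initial state $|n,H\rangle$ or $|n,V\rangle$.

If $P(1),P(2),\dots$ is any sequence of unitaries obeying {\rm(b)}, the walk with steps $P(t)W$ is localized. For basis states $a,b$ its propagator satisfies
\begin{equation}\label{corr}
|\langle a|U(t)|b\rangle|\le\mathcal Q(a,b):=\sum_\Psi|\Psi(a)\Psi(b)| ,
\end{equation}
where $\Psi$ runs over an orthonormal eigenbasis of the undriven $W$.
\end{theorem}

We treat in turn the undriven walk, the drives that violate (b), and those that obey it.

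\medskip
(i) \emph{The undriven walk as a chain.} Call the pair $|x,H\rangle,|x+1,V\rangle$ the bond $x$. The operator $F$ exchanges the two members, of which one lies on an even site and the other on an odd site. Write a state as $\Psi=(\psi_e,\psi_o)$, with both components indexed by bonds. Then $L=1\oplus(-1)$, $F$ swaps the components, and $\Gamma=A\oplus B$, where
\begin{equation}
A=\bigoplus_{n\ \rm even}\Gamma_n,\qquad B=\bigoplus_{n\ \rm odd}\Gamma_n,\qquad
\Gamma_n=\begin{pmatrix}s_n&c_n\\c_n&-s_n\end{pmatrix}\ \text{on the bonds }(n-1,n).
\end{equation}
Hence $W(\psi_e,\psi_o)=(B\psi_o,A\psi_e)$. Put $h=A+B$ and $g=A-B$. Since $A^2=B^2=1$,
\begin{equation}
W+W^{-1}=F(h\oplus h),\qquad K=h^2\oplus h^2,\qquad hg=-gh,\qquad g^2=4-h^2 .
\end{equation}
As noticed in \cite{DVZ}, $h$ is a Jacobi matrix:
\[
(h\psi)(x)=c_x\psi(x-1)+(s_{x+1}-s_x)\psi(x)+c_{x+1}\psi(x+1).
\]
For $h\psi=E\psi$, the vector $\vec\psi(x)=(\psi(x),\,c_x\psi(x-1)-s_x\psi(x))^T$ obeys $\vec\psi(x+1)=T_{\theta_{x+1}}(E)\vec\psi(x)$. Here $T_\theta$ has the form \eqref{T}, with $M_\theta=e^{-\zeta\sigma_x}$ and $\tanh\zeta=\sin\theta$. For two angles $\alpha\ne\beta$ in the support, \eqref{Dh} holds with $b_k=\cosh[\zeta_\alpha+k(\zeta_\beta-\zeta_\alpha)]$. So Lemma 1 applies to $h$ with the same proof.

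Next, $W^2=BA\oplus(BA)^{-1}$, and $BA$ is the extended CMV matrix with i.i.d.\ Verblunsky coefficients $s_n$. Such a matrix almost surely has pure point spectrum, with exponentially decaying eigenvectors, on every compact arc that avoids a fixed set of at most three points \cite{Buc}, \cite[Theorem 1]{Zhu}. A finite set carries no continuous spectrum, so $W$ and $h$ have pure point spectrum. We fix a typical sample with this property.

Let $W\Psi=z\Psi$. Typicality excludes $z=\pm1,\pm i$. The vector $F\Psi$ has eigenvalue $\bar z$. With $\psi=\psi_e+\psi_o$ we have $\Psi+F\Psi=(\psi,\psi)$, and therefore
\begin{equation}\label{dict}
h\psi=(z+\bar z)\psi,\qquad (z-\bar z)\Psi=(W-\bar z)(\psi,\psi).
\end{equation}
Thus $\Psi$ and $\psi$ are images of each other under finite-range maps, and the eigenvalues of $W$ are simple. Since $W$ is real, $F\Psi$ is proportional to the complex conjugate of $\Psi$. Hence $|\psi_e(x)|=|\psi_o(x)|$.

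It follows that \emph{no entry of $\Psi$ vanishes}. Indeed, a zero entry would make both components vanish on one bond. The equations $A\psi_e=z\psi_o$ and $B\psi_o=z\psi_e$, with $c_n\ne0$, would propagate this to all bonds. Finally, each eigenspace of $K$ is spanned by a quartet $\Psi,F\Psi,L\Psi,LF\Psi$, whose members have the same moduli entry by entry.

\medskip
(ii) \emph{Escape and diffusion.} Let $\mathcal V$ be finite-dimensional and invariant under $W$ and $PW$. It is then invariant under $P$ and $P^\dagger$. Take eigenvectors $\Psi,\Psi'\in\mathcal V$ of $W$ with $\langle\Psi'|P|\Psi\rangle\ne0$. Interpolation gives $\Psi'=p_1(W)P\Psi$ and $\Psi=p_2(W)P^\dagger\Psi'$. By \eqref{dict} and Lemma 1, $\Psi$ and $\Psi'$ have the same eigenvalue of $K$. Therefore
\begin{equation}
[P,K]=0\quad\text{on }\Hl .
\end{equation}
If (b) fails, $\Hl^\perp$ is a nonzero reducing subspace for $W$, so it contains an eigenvector. This eigenvector overlaps every basis state $a$. Hence the projection $a_{\rm loc}$ of $a$ onto $\Hl$ has norm less than one. By Lemma 2, for almost every $f$, the time-averaged probability in any finite interval is asymptotically at most $\|a_{\rm loc}\|^2$. A fixed positive fraction of the light thus escapes to infinity. This proves (a)$\Rightarrow$(b) and the divergence of the averaged second moment.

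For the phase gradient the rate of escape can be found, and randomness of the coins is not needed. Start from $|n_0,H\rangle$ or $|n_0,V\rangle$, take $f$ to be fair coin tosses, and let ${\rm Pr}(n,t)$ be the position distribution. Define the moments averaged over a time $\tau$ by
\[
m_\nu(\tau)=\frac1\tau\sum_{t\ge0}\Big(1-\frac1\tau\Big)^t\sum_n|n-n_0|^\nu\,\mathbb E\,{\rm Pr}(n,t).
\]

\begin{theorem}
Let $P=P_\varphi$ with $\varphi\notin\pi\mathbb Z$, and let $(\theta_n)$ be any sequence in $[\delta,\pi/2-\delta]$, $\delta>0$. For each $\nu>0$ there is $C=C(\delta,\varphi,\nu)$ such that
\[
C^{-1}\tau^{\nu/2}\le m_\nu(\tau)\le C\tau^{\nu/2}\qquad(\tau\ge2).
\]
\end{theorem}

\begin{proof}
We adapt the heat-kernel methods of Nash \cite{Nash} and Davies \cite{Dav} to the density matrix. Norms are Hilbert--Schmidt, while $O(\cdot)$ refers to the operator norm. In the bond representation, $P=e^{-i\varphi/2}(\Omega\oplus\Omega^{-1})$, with $\Omega$ diagonal and $\Omega_x=\exp[i\varphi(-1)^x(x+\frac12)]$. Thus
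\begin{equation}\label{phase}
|\Omega_{x+2}-\Omega_x|=2|\sin\varphi|,\qquad|\Omega_n-\Omega_{n-1}|=2|\sin n\varphi| .
\end{equation}
Let $\lambda=1/\tau$, let $\rho_0$ be the initial projection, and set
\[
\rho=\lambda\sum_{t\ge0}(1-\lambda)^t\,\mathbb E\,U(t)\rho_0U(t)^\dagger,\qquad r=\tr(\rho_0\rho),\qquad \mathcal MZ=\tfrac12(Z+PZP^\dagger).
\]
Take a bounded real diagonal weight $Y=y\oplus y$ that vanishes on the initial bond and obeys $|y_n-y_{n-1}|\le2\sin^2n\varphi$. For $0\le\kappa\le1$ put
\[
\Lambda=e^{\kappa Y/2},\quad\varrho=\Lambda\rho\Lambda,\quad W_\kappa=\Lambda W\Lambda^{-1},\quad
\hat\varrho=W_\kappa\varrho W_\kappa^\dagger,\quad d=\|[P,\hat\varrho]\| .
\]
Then $\varrho-\lambda\rho_0=(1-\lambda)\mathcal M\hat\varrho$. Since $[P,\rho_0]=0$, this gives $\|[P,\varrho]\|\le d$. By the parallelogram law it also gives
\begin{equation}\label{en}
\|\varrho\|^2-2\lambda r+\lambda^2=(1-\lambda)^2\big(\|\hat\varrho\|^2-d^2/4\big).
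\end{equation}

\emph{Lower bound.} Set $\kappa=0$. Then $\|\hat\varrho\|=\|\rho\|$, and \eqref{en} gives $d^2+\lambda^2\le C\lambda r$. Moreover
\[
\|W\rho W^\dagger-\rho\|\le\|\hat\varrho-\mathcal M\hat\varrho\|+\lambda\|\mathcal M\hat\varrho-\rho_0\|\le d/2+2\lambda .
\]
At each time the walker occupies a single sublattice, so $\rho=\rho_e\oplus\rho_o$ and $W\rho W^\dagger=B\rho_oB\oplus A\rho_eA$. Let $G=\rho_e+\rho_o$. With $X=A\rho_eA-\rho_o$ we have $AGA-G=X-AXA$, and similarly for $B$. Hence
\[
\|[A,G]\|^2+\|[B,G]\|^2+\|[\Omega,G]\|^2\le C\lambda r .
\]
Let $A_n$ be whichever of $A,B$ contains $\Gamma_n$. Direct multiplication gives
\begin{align*}
[A_{n+1},G]_{n-1,n}&=c_{n-1}G_{n-2,n}-c_{n+1}G_{n-1,n+1}-(s_{n-1}+s_{n+1})G_{n-1,n},\\
[A_n,G]_{n-1,n}&=c_n(G_{nn}-G_{n-1,n-1})+2s_nG_{n-1,n}.
\end{align*}
By \eqref{phase}, $[\Omega,G]$ controls the entries $G_{x,x+2}$. The first identity then controls $G_{n-1,n}$, and the second yields
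\[
\sum_n(G_{nn}-G_{n-1,n-1})^2\le C\lambda r .
\]
The numbers $G_{xx}$ form a probability distribution. Let $\mu\ge r$ be its maximum. Within distance $2/\mu$ of the maximum the distribution falls to $\mu/2$ or below. By Cauchy--Schwarz, the last sum is therefore at least $\mu^3/8$. Consequently
\begin{equation}\label{nash}
r\le\mu\le C\sqrt\lambda .
\end{equation}
Each site carries weight at most $2\mu$. For large $\tau$, half of the weight thus lies at distance at least $C^{-1}\sqrt\tau$ from $n_0$, which gives the lower bound. For bounded $\tau$ the term $t=1$ suffices.

\emph{Upper bound.} The weight commutes with $F$. Expanding in each block $\Gamma_n$ gives
\[
W_\kappa=W+O(\kappa),\qquad W_\kappa^\dagger W_\kappa=1+\kappa j+O(\kappa^2),\qquad j=\Gamma Y\Gamma-Y .
\]
Let $X$ act on site $n$ as $(y_n-y_{n-1})\,c_n\sigma_x/(2s_n)$. On that site $Y-X$ is a combination of $1$ and $\Gamma_n$. Hence
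\[
j=\Gamma X\Gamma-X=W^\dagger X'W-X,\qquad X'=FXF .
\]
Both $X$ and $X'$ connect only bonds $n-1$ and $n$ within one component, with entries bounded by $C\sin^2n\varphi$. By \eqref{phase}, each has the form $P^\dagger NP-N$ with $N=O(1)$. For Hermitian $Z$ it follows that
\[
|\tr(XZ^2)|=|\tr[N(PZ^2P^\dagger-Z^2)]|\le C\|Z\|\,\|[P,Z]\| ,
\]
and likewise for $X'$. Apply this with $Z=\varrho$ and with $Z=W\varrho W^\dagger$, noting that $\|[P,W\varrho W^\dagger]\|\le d+C\kappa\|\varrho\|$. We obtain
\[
\|\hat\varrho\|^2\le(1+C\kappa^2)\|\varrho\|^2+2\kappa\tr(j\varrho^2)\le(1+C_1\kappa^2)\|\varrho\|^2+d^2/4 ,
\]
where $C_1\ge1$ depends only on $\delta$. Choose $\kappa^2=\lambda/C_1$. Since $(1-\lambda)^2(1+\lambda)\le1-\lambda$, \eqref{en} and \eqref{nash} give $\|\varrho\|^2\le2r\le C\sqrt\lambda$.

Now let $y$ grow at the maximal allowed rate on both sides of the initial bond. Truncate it at a height which is then sent to infinity. The sum of $2\sin^2n\varphi$ over $\ell$ consecutive integers is at least $\ell-1/|\sin\varphi|$. With $n_a$ the site of the basis state $a$, we get
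\[
\sum_ae^{2\kappa|n_a-n_0|}\rho_{aa}^2\le C\sqrt\lambda .
\]
Cauchy--Schwarz gives $m_\nu(\tau)\le C\kappa^{-\nu-1/2}\lambda^{1/4}\le C\tau^{\nu/2}$.
\end{proof}

Theorem 3 covers every sample of the disorder simulated in \cite{Lon}, with $\delta=\pi/16$, and gradients arbitrarily close to $0$ or $\pi$.

\medskip
(iii) \emph{The drives that preserve localization.} Suppose that every $P(t)$ obeys (b). Then $U(t)$ preserves each quartet, so the evolution is localized. If $\Pi$ projects onto the quartet of $\Psi$, then
\[
|\langle a|U(t)\Pi|b\rangle|\le\|\Pi a\|\,\|\Pi b\|=4|\Psi(a)\Psi(b)| .
\]
Summing over quartets gives \eqref{corr}.

The implication (c)$\Rightarrow$(b) holds because $h^2=2+AB+BA$ commutes with $A$ and $B$. For the converse, note that $F$ and $L$ generate all $2\times2$ matrices acting on the component index. It is thus enough to show that each of the four blocks $R$ of $P$ is a polynomial in $A$ and $B$.

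By (b), $R$ commutes with $h^2$. Then $[h,R]g$ commutes with $h$, and is a polynomial in $h$ by Lemma 3. Dividing this polynomial by $4-h^2=g^2$ gives
\[
R_0g=a_0+a_1h,\qquad R_0=[h,R]-q(h)g ,
\]
for a polynomial $q$ and constants $a_0,a_1$. By widening, $R_0$ is diagonal. The entries $(n-1,n)$ and $(n,n-1)$ equal $c_n$ for $h$ and $(-1)^nc_n$ for $g$. Comparing them gives $R_0(n-1)=R_0(n)=(-1)^na_1$ for all $n$, so $R_0=0$.

Now \eqref{split} and Lemma 3 give $2hR=p(h)+q(h)g$. Subtracting a polynomial in $h,g$ from $2R$ leaves $R_1$ with $hR_1=p(0)+q(0)g$. Again $R_1$ is diagonal, with $R_1(n-1)=R_1(n)=(-1)^nq(0)$ for all $n$. Hence $R_1=0$, and Theorem 2 is proved.

The class (c) is much larger than the example $P_\pi=L$. In that example $U(t)=\pm L^kW^t$, so the intensity pattern is exactly that of the undriven walk. By contrast, consider
\begin{equation}
P(t)=e^{i\chi_1(t)F}\,e^{i\chi_2(t)\Gamma},
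\end{equation}
with arbitrary real $\chi_1,\chi_2$. The first factor is a uniform partial reflection on the bonds and requires no knowledge of the disorder. These drives do change the intensity: $\chi_1=\pi/2$, $\chi_2=0$ freezes the walker. They have no eigenvector in common with $W$ as a family, since $F\Psi\perp\Psi$. They act through the two-dimensional blocks that any pair of reflections generates \cite{Hal}.

Estimates for the static walk carry over through \eqref{corr}. Consider the normalized eigenvectors $\phi_k$ of $BA$ with eigenvalues in one of the compact arcs described in (i), and let $x_k$ be the position of the maximum of $|\phi_k|$. The proof of \cite[Theorem 2]{Zhu} establishes
\[
\overline{\textstyle\sum_{k:\,x_k=x'}|\phi_k(x)|^2}\le Ce^{-\gamma|x-x'|},\qquad\gamma>0,
\]
where the bar is the disorder average. Each $\phi_k$ equals $\sqrt2\,\psi_e$ for a pair $\Psi,L\Psi$. Cauchy--Schwarz, as in \cite{JK}, then shows that the corresponding part of $\overline{\mathcal Q(a,b)}$ decays exponentially in $|n_a-n_b|$. So on every compact spectral interval of $K$ that avoids at most three exceptional values, exponential dynamical localization holds uniformly over all the drives (c) at once.

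Finally, neither locality nor unitarity can simply be dropped from Theorem 2. The unitary that swaps two eigenvectors from different quartets is localizing and violates (b), but it has exponential tails. For gain and loss, take $P=1+K$, which obeys (b). It amplifies most strongly at the top of the spectrum of $K$, which is nonrandom and almost surely not an eigenvalue. A basis state overlaps all eigenvectors, so each of them is outgrown by a higher one. The normalized state thus tends weakly to zero and leaves every finite region, as in the delocalization by dissipation studied in \cite{Wei}. The non-Hermitian example of \cite{Lon} avoids this because it multiplies each sublattice by a scalar.

In summary, chiral and sublattice symmetries account for all localization without eigenstates under finite-range unitary or Hermitian driving in these one-dimensional models. Every other such drive releases the wave, and a switched phase gradient does so diffusively unless $\varphi\in\pi\mathbb Z$. We have not proved that the second moment stays bounded when the critical quasi energies $\pm\pi/2$ are included, nor that $m_2(\tau)/\tau$ converges. The classification for strips and higher dimensions remains open.

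\medskip
\noindent\textbf{Data availability.} The work is analytical and involves no experiments or simulations.

\end{document}
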